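\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\Vin}{V_\mathrm{in}}
\newcommand{\Vout}{V_\mathrm{out}}
\newcommand{\id}{I}

\begin{document}

\title{Sorting arbitrary temporal modes in a single pass \\ with a multi-output quantum pulse gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulsed temporal modes form a high-dimensional alphabet that fits into a single fibre, but reading it out requires a device that routes every mode to its own output. The multi-output quantum pulse gate does this at low conversion efficiency. At high efficiency, time ordering mixes its channels and its pump bands undo each other's conversion. In this work, we remove both obstacles. For any finite alphabet, we construct a pump that turns all of its modes into degenerate leaky modes of the waveguide, each radiating into its own channel. The pump follows from one linear matrix differential equation, and the solution holds to all orders in the coupling. A small group-velocity mismatch between pump and input then decouples the pump bands. Within first-order dispersion, we prove that one pump pulse in one multi-peak waveguide can sort any basis with an efficiency arbitrarily close to one, and that the crosstalk between the output modes can be made exactly zero. The same method implements generalised measurements. We also bound the required length and coupling strength.
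\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A high-dimensional encoding is only as useful as the measurement that reads it out. A receiver should be able to choose a basis and then obtain an outcome for every photon that arrives. For field-orthogonal \textit{temporal modes} (TMs)~\cite{Brecht2015}, which overlap in both time and frequency, the established tool is the \textit{quantum pulse gate} (QPG)~\cite{Eckstein2011}. This sum-frequency process converts the one mode that matches its pump. In their 2018 review, Ansari et al.~\cite{Ansari2018} described two limitations of the QPG. Time ordering restricts the selectivity of the standard single-stage device to about 83\%~\cite{Reddy2013,Christ2013}, and a $d$-outcome measurement needs many pumps and many media. They listed a true demultiplexer as an open challenge and pointed to multi-peak phasematching~\cite{Asobe2003} as a candidate.

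Single-output gates can be improved by cascading~\cite{Reddy2014,Quesada2016,Reddy2018} or with a cavity~\cite{ReddyCavity}. In 2026, Babel et al.\ reached a conversion efficiency of 89.6\% in thin-film lithium niobate and observed clear signatures of time ordering~\cite{Babel2026}. The \textit{multi-output} QPG (mQPG) was realised in 2023 by Serino et al., who sorted five TMs with a fidelity of 0.96 at an internal efficiency of about 5\%~\cite{Serino2023,Serino2025}. Folge et al.\ proposed linear networks based on this device, assuming unit efficiency and neglecting time ordering~\cite{Folge2024}. Other proposals use a cavity~\cite{Chen2025}, a sequence of temporal and spectral phase modulations~\cite{Ashby2020}, or nested interferometers for Hermite-Gauss modes~\cite{Horoshko2023}. To our knowledge, no earlier work shows that a single pass through one waveguide can sort an arbitrary basis with an efficiency approaching one.

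In this work, we prove that it can. In Section~\ref{sec:model}, we set up the coupled-mode description and show why the conventional pump fails at high efficiency. In Section~\ref{sec:pump}, we construct a new pump and solve the resulting dynamics for independent channels. Section~\ref{sec:guide} transfers this solution to a single waveguide, with all cross terms included, and states the main result. Section~\ref{sec:energy} bounds the coupling strength from above and below. Finally, in Section~\ref{sec:conc}, we discuss the assumptions and the challenges that remain.

\section{Multi-output frequency conversion}\label{sec:model}

In this section we describe the mQPG without expanding in the pump strength. We assume a lossless waveguide, an undepleted classical pump and first-order dispersion, as is usual in the theory of the QPG~\cite{Reddy2013,Ansari2018}.

\subsection{Waveguide and channel models}

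Let $u_\mathrm{in}$, $u_\mathrm{out}$ and $u_\mathrm{p}$ be the group velocities of the input, output and pump fields, and define
\begin{equation}
\beta=u_\mathrm{out}^{-1}-u_\mathrm{p}^{-1},\quad
\sigma=u_\mathrm{in}^{-1}-u_\mathrm{p}^{-1},\quad
\xi=\sigma/\beta .
\end{equation}
Here, $\xi$ is the group-velocity mismatch contrast of Ref.~\cite{Ansari2018}. We take $\beta>0$, since the other sign follows by reversing $t$. We also take $\xi\le0$, so that the pump velocity lies between the other two.

In the frame of the pump, the input envelope $A$ and the output envelope $C$ obey
\begin{equation}
\begin{split}
(\partial_z+\sigma\partial_t)A&=-G^*(z)P^*(t)\,C,\\
(\partial_z+\beta\partial_t)C&=G(z)P(t)\,A,
\end{split}\label{eq:guide}
\end{equation}
for $0<z<L$, where $P$ is the pump and $G$ is the envelope of the poling. We call this the \textit{waveguide model}. Its propagator $\mathcal U$ from $z=0$ to $z=L$ is unitary on square-integrable pairs $(A,C)$. It acts on single-photon amplitudes and on Heisenberg field operators alike, so it determines the output for any quantum input.

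An mQPG with $n\ge2$ channels, spaced in frequency by $\Omega$, has a periodic superstructure and a pump with $n$ bands,
\begin{equation}
G(z)=\sum_{m\in\mathbb Z}g_me^{im\beta\Omega z},\quad
P(t)=\sum_{l=1}^np_l(t)e^{-il\Omega t}.\label{eq:comb}
\end{equation}
We only assume that $|G|\le\chi$ and that $g_1,\dots,g_n$ are non-zero. This includes the super-poling of Ref.~\cite{Serino2023}. When we vary $\Omega$, the $g_m$ are held fixed.

If each pump band drove only its own phasematching peak, we would obtain the \textit{channel model}
\begin{equation}
\begin{split}
(\partial_z+\sigma\partial_t)a&=-q^\dagger c,\\
(\partial_z+\beta\partial_t)c&=q\,a .
\end{split}\label{eq:channel}
\end{equation}
The column $c$ holds the $n$ output fields, and the column $q$ has entries $q_l=g_lp_l$. The propagator $U$ of this model is also unitary.

We collect the $d$ orthonormal modes of the alphabet in a row $f=(f_1,\dots,f_d)$, so that an input is $f\alpha$ with a unit vector $\alpha\in\mathbb C^d$. The desired operation is given by an $n\times d$ matrix $W$ with $W^\dagger W=\id$: channel $j$ should receive the amplitude $(W\alpha)_j$. For $W=\id$ this sorts the modes $f_k$, and a unitary $W$ sorts another basis. For $n>d$ we obtain any generalised measurement with $n$ rank-one elements. Matrix and operator norms below are spectral norms.

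\subsection{The problem with conventional pumps}\label{sec:problem}

The conventional design takes $\sigma=0$ and $q=\gamma f^\dagger$, with $\gamma>0$, so that each pump band copies its target mode. This choice runs into two separate difficulties.

First, for $\sigma=0$ the phasematching does not depend on the input frequency. Output $j$ therefore couples through \emph{every} pump band, to the input mode proportional to $P^*(t)e^{-ij\Omega t}$. With $d$ equal bands, only a fraction $1/d$ of that mode lies in the signal band. In the beam-splitter picture without time ordering, the efficiency is thus capped at $1/d$. We use this observation only as motivation.

Second, time ordering causes crosstalk even in the channel model. Let the modes be supported in $[0,\tau]$, and consider the usual limit of long walk-off, $\beta L\gg\tau$. With $s=\gamma^2(\beta z-t)/\beta^2$ and a rescaled $c$, Eq.~\eqref{eq:channel} becomes
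\begin{equation}
\partial_sa=-fc,\qquad\partial_tc=f^\dagger a,\label{eq:long}
\end{equation}
on $0<s<\gamma^2L/\beta$, with $a=f\alpha$ at $s=0$ and $c=0$ at $t=0$. The probability of outcome $j$ is $\int|c_j(\tau,s)|^2ds$. Since the pump strength enters only through the upper limit, each such probability increases with it.

Under a Laplace transform $s\to\zeta$, we find $\hat a=f(\alpha-\hat c)/\zeta$ and $\alpha-\hat c(t)=Y(t)\alpha$, where
\begin{equation}
Y'=-\zeta^{-1}f^\dagger f\,Y,\qquad Y(0)=\id .
\end{equation}
Now take two adjacent frequency bins, $f_{1,2}=e^{\pm i\pi t}$ on $[0,1]$, and set $\zeta=i/u$. In the frame rotating with $\mathrm{diag}(e^{-i\pi t},e^{i\pi t})$, the generator is the constant matrix
$i\left(\begin{smallmatrix}u+\pi&u\\u&u-\pi\end{smallmatrix}\right)$.
Hence $|Y_{12}(1)|^2=|Y_{21}(1)|^2=u^2\sin^2r/r^2$, with $r=\sqrt{u^2+\pi^2}$. By Plancherel's theorem, the probability of the wrong outcome at infinite pump strength is
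\begin{equation}
\frac1{2\pi}\int_{-\infty}^\infty\frac{\sin^2r}{r^2}\,du
=\frac1{4\pi}\int_0^{2\pi}J_0(x)\,dx\approx0.060 .
\end{equation}
Here we used $\sin^2r/r^2=\frac12\int_0^2\sin(vr)r^{-1}dv$ and the tabulated integral $\int_{-\infty}^\infty\sin(vr)r^{-1}du=\pi J_0(\pi v)$~\cite{GR}.

The probability of the correct outcome also increases with the pump strength. It therefore never exceeds $0.94$, even for this simple two-mode alphabet. To do better, we must abandon the rule that the pump copies the target.

\section{Pump engineering}\label{sec:pump}

Time ordering is harmful because the input changes shape while it is being converted. In this section, we design a pump for which every mode of the alphabet keeps its shape and decays at the same rate. We work in the channel model and assume that the $f_k$ are twice continuously differentiable and supported in $[0,\tau]$.

\subsection{Degenerate leaky modes}

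We choose a decay rate $\mu>0$, set $\lambda=2\mu/\beta$, and look for solutions
\begin{equation}
a=e^{-\mu z}f(t)\alpha,\qquad c=e^{-\mu z}M(t)\alpha,\label{eq:ansatz}
\end{equation}
with one $n\times d$ matrix $M$ for all $\alpha$. Writing $b=\mu f-\sigma f'$, Eq.~\eqref{eq:channel} holds precisely when
\begin{equation}
q^\dagger M=b,\qquad\beta M'-\mu M=qf .\label{eq:cond}
\end{equation}
These conditions are nonlinear in the unknowns $q$ and $M$. However, they imply a closed linear equation for $N=M^\dagger M$,
\begin{equation}
\beta N'=2\mu N+b^\dagger f+f^\dagger b,\label{eq:Node}
\end{equation}
or equivalently $N'=\lambda N+\lambda f^\dagger f-\xi(f^\dagger f)'$. We therefore solve for $N$ first.

For a small parameter $\delta>0$, define
\begin{align}
Q(t)&=(1+\delta)\id-\int_t^\infty e^{-\lambda t'}f^\dagger(t')f(t')\,dt',\label{eq:Q}\\
N(t)&=\lambda(1-\xi)e^{\lambda t}Q(t)-\xi f^\dagger(t)f(t).\label{eq:N}
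\end{align}
Differentiation confirms Eq.~\eqref{eq:Node}. Orthonormality of the modes gives $\delta\id\le Q\le(1+\delta)\id$. Since $\xi\le0$, the matrix $N$ is positive definite for all $t$.

It is convenient to introduce two angles in $(0,\pi/2)$,
\begin{equation}
\cos^2\theta_1=\frac{e^{-\lambda\tau}}{(1-\xi)(1+\delta)},\qquad
\sin\theta_2=e^{-\mu L},\label{eq:angles}
\end{equation}
so that $N(\tau)=\lambda\id/\cos^2\theta_1$. We then obtain $M$ and the pump from the \emph{linear} problem
\begin{align}
\beta M'&=M\,(\mu\id+N^{-1}b^\dagger f),\quad M(\tau)=\frac{\sqrt\lambda\,W}{\cos\theta_1},\label{eq:M}\\
q&=MN^{-1}b^\dagger .\label{eq:q}
\end{align}

To verify the construction, let $K=\mu\id+N^{-1}b^\dagger f$. Both $M^\dagger M$ and $N$ solve the linear equation $\beta S'=K^\dagger S+SK$, by Eqs.~\eqref{eq:M} and \eqref{eq:Node} respectively. They agree at $t=\tau$, so $M^\dagger M=N$ everywhere. It follows that $q^\dagger M=b$ and $\beta M'-\mu M=qf$, which are the conditions~\eqref{eq:cond}.

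The pump is continuously differentiable and supported in $[0,\tau]$. It is linear in $W$, so a change of measurement only requires remixing the same $d$ waveforms. Behind the pump, $M(t)=e^{\lambda(t-\tau)/2}M(\tau)$ is proportional to $W$. Thus the converted light leaves in exactly the desired channels, although $M$ mixes them inside the pump.

For $d=1$, $\sigma=0$ and $\lambda\tau\ll1$, the pump reduces to $q\propto f^*/(\delta+\int^t|f|^2)^{1/2}$. This is the known coupling that captures a wave packet in a cavity~\cite{Gorshkov2007,Nurdin2016}, and the underlying impedance matching has been extended to networks and to several modes~\cite{Yamamoto2014,Kiilerich2020}. We owe the idea of a coupling built from the accumulated norm to those works. The new step is to use its matrix version to make a whole alphabet a degenerate eigenspace of travelling-wave propagation, at finite $\beta$ and $\sigma$.

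\subsection{Efficiency and crosstalk}

The leaky modes~\eqref{eq:ansatz} grow without bound as $t\to\infty$. That tail propagates freely, so we may cut it off along a characteristic of the output field. Let $\Phi_z$ be the linear map
\begin{equation}
\Phi_z\alpha=\cos\theta_1\,e^{-\mu z}\big(f\alpha,\;\mathbf 1_{t<\tau+\beta z}\,M\alpha\big).\label{eq:Phi}
\end{equation}
The pump vanishes at the cut, so this is still a solution and $U\Phi_0=\Phi_L$.

For $t<0$, $N$ is proportional to $e^{\lambda t}$. Integrating Eq.~\eqref{eq:Node} from $-\infty$ to $\tau$ therefore gives
\begin{equation}
\id+\int_{-\infty}^\tau N\,dt=N(\tau)/\lambda .\label{eq:gram}
\end{equation}
Hence $\Phi_0^\dagger\Phi_0=\id$, and $\Phi_L$ is an isometry as well.

The actual input and the desired output are the isometries
\begin{equation}
\Vin\alpha=(f\alpha,0),\qquad\Vout\alpha=(0,hW\alpha),
\end{equation}
where the output mode
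\begin{equation}
h(t)=\sqrt\lambda\,\tan\theta_2\,e^{\lambda(t-\tau)/2}\,\mathbf 1_{\tau<t<\tau+\beta L}
\end{equation}
has unit norm and is the same for all channels. From Eq.~\eqref{eq:Phi} we read off
\begin{equation}
\Phi_0^\dagger\Vin=\cos\theta_1\,\id,\qquad\Vout^\dagger\Phi_L=\cos\theta_2\,\id .\label{eq:overlaps}
\end{equation}

Next, we split off the parts orthogonal to the leaky modes,
\begin{equation}
\begin{split}
R_\mathrm{in}&=(1-\Phi_0\Phi_0^\dagger)\Vin,\\
R_\mathrm{out}&=(1-\Phi_L\Phi_L^\dagger)\Vout,
\end{split}
\end{equation}
whose norms are $\sin\theta_1$ and $\sin\theta_2$. Since $U$ is unitary and maps $\Phi_0$ to $\Phi_L$, the transfer matrix $T=\Vout^\dagger U\Vin$ is
\begin{equation}
T=\Vout^\dagger\Phi_L\,\Phi_0^\dagger\Vin+R_\mathrm{out}^\dagger UR_\mathrm{in}.\label{eq:T}
\end{equation}
This proves our first result.

\medskip\noindent\textbf{Result 1.} \textit{In the channel model, the pump~\eqref{eq:q} satisfies}
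\begin{equation}
\|T-\cos\theta_1\cos\theta_2\,\id\|\le\sin\theta_1\sin\theta_2 .\label{eq:res1}
\end{equation}
\textit{For $\theta_1+\theta_2\le\pi/2$, every input $f\alpha$ is converted into its desired output with probability at least $\cos^2(\theta_1+\theta_2)$.}
\medskip

Neither angle depends on the number or the shape of the modes. From $\cos\theta\le e^{-\theta^2/2}$ we have
\begin{equation}
\theta_1^2\le\delta+|\xi|+2\mu L\,\frac{\tau}{\beta L}.\label{eq:theta1}
\end{equation}
For example, take $e^{-2\mu L}=\delta=|\xi|=10^{-3}$ and $\beta L=10^3\tau$. The success probability then exceeds $0.98$, and the crosstalk $|T_{jk}|^2$ for $j\ne k$ is below $10^{-5}$. With $e^{-2\mu L}=10^{-2}$, $\delta=0.005$, $|\xi|=10^{-3}$ and $\beta L=100\,\tau$, the corresponding figures are $0.89$ and $6\times10^{-4}$.

\subsection{Removing the residual crosstalk}\label{sec:trim}

The remaining off-diagonal elements of $T$ can be cancelled exactly by trimming the pump. Let $\delta\le1$, let $X$ be a $d\times d$ matrix with $\|X\|\le\delta/3$, and set $Z=[(\id+X)^\dagger]^{-1}$. We replace $(1+\delta)\id$ by $(1+\delta)Z^\dagger Z$ in Eq.~\eqref{eq:Q}, and $W$ by $WZ$ in Eq.~\eqref{eq:M}. The angles and $\Vout$ are left unchanged.

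This only adds a homogeneous solution to $N$, so Eq.~\eqref{eq:Node} still holds. The new $N$ is positive definite, because
\begin{equation}
(1+\delta)Z^\dagger Z\ge\frac{1+\delta}{(1+\delta/3)^2}\,\id>\id .
\end{equation}
The construction therefore goes through as before, now with $N(\tau)=\lambda Z^\dagger Z/\cos^2\theta_1$.

By Eq.~\eqref{eq:gram}, $\Phi_z$ is again an isometry if we replace $\alpha$ by $Z^{-1}\alpha$ on the right of Eq.~\eqref{eq:Phi}. The second overlap in Eq.~\eqref{eq:overlaps} is unchanged, and the first becomes $\cos\theta_1(\id+X)$. Equation~\eqref{eq:T} thus gives
\begin{equation}
T=\cos\theta_1\cos\theta_2\,(\id+X)+D(X),\label{eq:TX}
\end{equation}
with $\|D(X)\|\le\sin\theta_2$.

The pump depends continuously on $X$ in the supremum norm. By Duhamel's formula, so do $U$ and $D$. Suppose that
\begin{equation}
\tan\theta_2<\tfrac13\,\delta\cos\theta_1 .\label{eq:trim}
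\end{equation}
Then $X\mapsto-D(X)/(\cos\theta_1\cos\theta_2)$ maps the ball $\|X\|\le\delta/3$ continuously into itself. Brouwer's theorem provides a fixed point, at which the unwanted terms in Eq.~\eqref{eq:TX} cancel.

\medskip\noindent\textbf{Result 2.} \textit{In the channel model, if $\delta\le1$ and Eq.~\eqref{eq:trim} holds, there is a pump of finite energy for which $T=\cos\theta_1\cos\theta_2\,\id$ exactly.}
\medskip

\section{Realisation in a single waveguide}\label{sec:guide}

In this section, we return to the waveguide model, where every pump band meets every phasematching peak. We use the pump $p_l=q_l/g_l$ and require
\begin{equation}
0<-\xi\le\frac1{2n}.\label{eq:xi}
\end{equation}
The mismatch is now essential, since it makes the phasematching depend on the input frequency. Section~\ref{sec:pump} already accounts for it in the shape of the pump.

We embed the channel fields in the waveguide through
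\begin{equation}
E_z(a,c)=\Big(a,\;\sum_{j=1}^nc_j\,e^{-ij\Omega(t-\beta z)}\Big).
\end{equation}
The output fields in $\Phi_z$ and $\Vout$ are square-integrable and of bounded variation. Integration by parts bounds the overlap of two different bands, with envelopes $c_j$ and $\tilde c_l$, by the total variation of $c_j^*\tilde c_l$ divided by $\Omega$. Hence $E_z$ preserves all inner products among the columns of $\Phi_z$, $\Vin$ and $\Vout$ up to $O(1/\Omega)$. Note also that $E_0\Vin=\Vin$.

\subsection{Suppression of the cross terms}

Let $(a,c)=\Phi_z\alpha$ and insert $E_z(a,c)$ into Eq.~\eqref{eq:guide}. Using Eq.~\eqref{eq:channel}, the left-hand sides minus the right-hand sides are
\begin{align}
r_A&=\sum_{l,j}e^{i(l-j)\Omega(t-\sigma z)}\,v_{lj}(z)\,p_l^*c_j,\\
r_C&=-\sum_le^{-il\Omega(t-\beta z)}\,v_{ll}^*(z)\,p_la,
\end{align}
where
\begin{equation}
v_{lj}(z)=\sum_mg_m^*\,e^{i[j-m+(l-j)\xi]\beta\Omega z}-\delta_{lj}\,g_j^* .
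\end{equation}

No term of $v_{lj}$ is constant. The term $m=j$ is cancelled when $l=j$, and otherwise its wavenumber is at least $|\sigma|\Omega$ in magnitude. For $m\ne j$, Eq.~\eqref{eq:xi} shows that the wavenumber is at least $(|j-m|-\frac12)\beta\Omega$ in magnitude. We integrate term by term and apply the Cauchy-Schwarz inequality, with $\sum_m|g_m|^2\le\chi^2$ and $\sum_{k\ne0}(|k|-\frac12)^{-2}=\pi^2$. The primitives $\tilde v_{lj}(z)=\int_0^zv_{lj}$ then obey
\begin{equation}
|\tilde v_{lj}|\le\frac{2\chi}{|\sigma|\Omega}+\frac{2\pi\chi}{\beta\Omega}\le\frac{6\chi}{|\sigma|\Omega}\equiv\rho .
\end{equation}

Each of the $n^2+n$ products $p_l^*c_j$ and $p_la$ has the form $e^{-\mu z}F(t)\alpha$. The row $F$ is continuously differentiable, supported in $[0,\tau]$ and independent of $\Omega$. Summing over these rows, with $L^2$ norms, we define
\begin{equation}
S_0=\sum_F\|F\|,\quad S_1=\sum_F\big(\mu\|F\|+\beta\|F'\|\big),
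\end{equation}
and we set $S_\infty=\sum_l\sup_t|p_l|$.

Let $\tilde r$ be obtained from $r=(r_A,r_C)$ by replacing every $v_{lj}$ with $\tilde v_{lj}$. It vanishes at $z=0$, and $\|\tilde r\|\le\rho S_0e^{-\mu z}$. The exponentials in $r_A$ and $r_C$ are constant along the respective characteristics. Applying the two transport operators of Eq.~\eqref{eq:guide} to $\tilde r$ therefore returns $r$, plus terms in which they act on $e^{-\mu z}F$. The latter have norm at most $\rho S_1e^{-\mu z}$. The coupling terms applied to $\tilde r$ have norm at most $\rho\chi S_\infty S_0e^{-\mu z}$.

Consequently, $E_z\Phi_z\alpha-\tilde r$ solves Eq.~\eqref{eq:guide} with a source of norm at most $\rho(S_1+\chi S_\infty S_0)e^{-\mu z}$. Duhamel's formula and unitarity yield
\begin{multline}
\|\mathcal UE_0\Phi_0-E_L\Phi_L\|\\
\le\frac{6\chi}{|\sigma|\Omega}\Big(S_0+\frac{S_1+\chi S_\infty S_0}{\mu}\Big).\label{eq:cross}
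\end{multline}
This estimate, and those for the inner products, are uniform in $W$ and $X$. Both matrices range over compact sets, on which the norms and variations involved are bounded.

\subsection{A complete temporal-mode sorter}

For the untrimmed pump, we write
\begin{multline}
\mathcal U\Vin-E_L\Vout=\mathcal UE_0(\Vin-\Phi_0)\\
+(\mathcal UE_0\Phi_0-E_L\Phi_L)+E_L(\Phi_L-\Vout).
\end{multline}
By Eq.~\eqref{eq:overlaps}, $\|\Vin-\Phi_0\|=2\sin(\theta_1/2)$ and $\|\Phi_L-\Vout\|=2\sin(\theta_2/2)$. Together with Eq.~\eqref{eq:cross}, this gives
\begin{equation}
\|\mathcal U\Vin-E_L\Vout\|\le\theta_1+\theta_2+O(1/\Omega).\label{eq:dist}
\end{equation}

The output can be read with a spectrometer. Because $h$ has bounded variation, its spectral weight outside $[-\Omega/2,\Omega/2]$ is $O(1/\Omega)$. For $W=\id$, a photon in mode $f_k$ thus misses frequency bin $k$ with probability at most $[\theta_1+\theta_2+O(\Omega^{-1/2})]^2$.

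The trimming also carries over. Take $W=\id$, and let $T_\Omega$ be the matrix of amplitudes from the $f_k$ to the output modes $h\,e^{-ij\Omega(t-\beta L)}$, symmetrically orthonormalised. Orthonormalisation changes these modes by $O(1/\Omega)$. We insert
\begin{equation}
\begin{split}
\Vin&=\cos\theta_1\,E_0\Phi_0(\id+X)+E_0R_\mathrm{in},\\
E_L\Vout&=\cos\theta_2\,E_L\Phi_L+E_LR_\mathrm{out}
\end{split}
\end{equation}
into $(E_L\Vout)^\dagger\mathcal U\Vin$. By Eq.~\eqref{eq:cross} and the near-preservation of inner products, the two mixed terms are $O(1/\Omega)$. Hence $T_\Omega$ has the form~\eqref{eq:TX}, with a continuous remainder of norm at most $\sin\theta_2+O(1/\Omega)$. As the inequality~\eqref{eq:trim} is strict, the fixed-point argument applies for all large $\Omega$.

It remains to choose the parameters. For an error $0<\epsilon<1$, let $\delta=\epsilon/8$ and $e^{-\mu L}=\epsilon/32$, and suppose that
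\begin{equation}
0<-\xi\le\min\Big\{\frac\epsilon8,\frac1{2n}\Big\},\quad
\frac{\beta L}\tau\ge\frac{16}\epsilon\ln\frac{32}\epsilon .\label{eq:params}
\end{equation}
Equations~\eqref{eq:angles} and \eqref{eq:theta1} give $\cos^2\theta_1\ge e^{-3\epsilon/8}$ and $\theta_1^2\le3\epsilon/8$. Moreover, $\theta_2\le\tan\theta_2<0.032\,\epsilon$. It follows that $\theta_1+\theta_2<0.65\sqrt\epsilon$ and $\cos^2\theta_1\cos^2\theta_2>1-\epsilon$. Equation~\eqref{eq:trim} holds because its right-hand side exceeds $0.034\,\epsilon$. We arrive at the main result.

\medskip\noindent\textbf{Result 3.} \textit{Let $f_1,\dots,f_d$ be orthonormal, twice continuously differentiable and supported in $[0,\tau]$. Consider the waveguide~\eqref{eq:guide}--\eqref{eq:comb} with $n\ge d$ channels, satisfying Eq.~\eqref{eq:params}. For every sufficiently large spacing $\Omega$, the following hold.}

\textit{(a) For every $W$, the pump~\eqref{eq:q} maps each input $f\alpha$ to within a distance $\sqrt\epsilon$ of the converted field}
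\begin{equation}
\sum_j(W\alpha)_j\,h(t)\,e^{-ij\Omega(t-\beta L)} .
\end{equation}
\textit{For $W=\id$, a photon in mode $f_k$ is found in frequency bin $k$ with probability at least $1-\epsilon$.}

\textit{(b) For $n=d$, there is a pump for which the transfer matrix from the modes $f_k$ to the orthonormalised output modes is exactly $\sqrt\eta\,\id$, with $\eta=\cos^2\theta_1\cos^2\theta_2>1-\epsilon$.}
\medskip

In part (a), the waveguide is fixed and only the pump is reprogrammed. Part (b) concerns mode-matched detection, which sees a uniform loss and no crosstalk.

Part (a) extends to any square-integrable alphabet, including Hermite-Gauss modes and the frequency bins of Section~\ref{sec:problem}. Truncating, smoothing and orthonormalising such an alphabet changes $\Vin$ by an arbitrarily small amount, for a suitable window $\tau$. Since $\mathcal U$ is unitary, this amount simply adds to the right of Eq.~\eqref{eq:dist}, where we have left a margin of $0.35\sqrt\epsilon$.

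\section{Pump energy}\label{sec:energy}

Finally, we ask how strongly the process must be driven. We measure the drive by the dimensionless coupling
\begin{equation}
\mathcal E=\frac1{\beta-\sigma}\iint|q|^2\,dz\,dt,
\end{equation}
which is proportional to the pump energy. In the weak-pump limit, $\mathcal E$ equals the sum of the conversion efficiencies of all Schmidt modes.

For the untrimmed pump, $|q|^2=bN^{-1}b^\dagger$ and $N\ge\lambda e^{\lambda t}Q$. Using $Q'=e^{-\lambda t}f^\dagger f$ and $\delta\id\le Q\le(1+\delta)\id$, we find
\begin{align}
\int fN^{-1}f^\dagger dt&\le\frac1\lambda\big[\ln\det Q\big]_0^\tau\le\frac d\lambda\ln\Big(1+\frac1\delta\Big),\\
\int f'N^{-1}f'^\dagger dt&\le\frac{dB^2}{\lambda\delta},
\end{align}
where $B^2=d^{-1}\sum_k\|f_k'\|^2$ is the mean-square bandwidth of the alphabet. With $\Lambda=2\mu L$, Minkowski's inequality gives
\begin{equation}
\sqrt{\frac{\mathcal E}d}\le\frac12\sqrt{\Lambda\ln\Big(1+\frac1\delta\Big)}+\frac{|\sigma|LB}{\sqrt{\Lambda\delta}} .\label{eq:upper}
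\end{equation}
The last term is at most one if the walk-off between pump and input satisfies $|\sigma|L\le\sqrt{\Lambda\delta}/B$. This can always be arranged, at the cost of a larger $\Omega$. The parameters of Result~3 then require $\mathcal E=O(d\ln^2(1/\epsilon))$ as $\epsilon\to0$.

To obtain a lower bound, we allow any bounded, compactly supported coupling $q(z,t)$ and any number of channels. The argument is an elementary relative of the determinant identities of hyperbolic inverse scattering~\cite{Nizhnik1991}. In the coordinates $x=t-\sigma z$ and $y=\beta z-t$, Eq.~\eqref{eq:channel} reads
\begin{equation}
\partial_ya=-\kappa^\dagger c,\qquad\partial_xc=\kappa a,
\end{equation}
with $\kappa=q/(\beta-\sigma)$ and $\mathcal E=\iint|\kappa|^2dx\,dy$.

Let $a$ now be the row of the $d$ solutions with inputs $f_k$, and define $S(y)=\int a^\dagger a\,dx$, so that $S(-\infty)=\id$. Then $S'=-c_\infty^\dagger c_\infty$, where $c_\infty=\int\kappa a\,dx$. The entries of $aS^{-1/2}$ are orthonormal in $x$, and Bessel's inequality gives
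\begin{equation}
-(\ln\det S)'=\mathrm{tr}\big(c_\infty S^{-1}c_\infty^\dagger\big)\le\int|\kappa|^2dx .
\end{equation}
Thus $S$ remains invertible and $\det S(\infty)\ge e^{-\mathcal E}$. If each $f_k$ stays unconverted with probability at most $\epsilon$, Hadamard's inequality gives $\det S(\infty)\le\epsilon^d$. Every single-pass sorter must therefore have
\begin{equation}
\mathcal E\ge d\ln(1/\epsilon).\label{eq:lower}
\end{equation}

In the channel model, our design is thus optimal in $d$, and optimal in $\epsilon$ up to one logarithmic factor. A single waveguide carries an extra cost that is common to all multi-peak structures. Its peaks share the available nonlinearity, $\sum_j|g_j|^2\le\chi^2$, so $d$ equal peaks raise the physical pump energy by at least a further factor of $d$. We do not know whether that factor can be avoided.

\section{Outlook and Challenges}\label{sec:conc}

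We have shown that time ordering does not limit the sorting of temporal modes in a single pass. In Section~\ref{sec:pump}, we designed the pump around the propagation of the whole alphabet and obtained an exact solution at arbitrary efficiency. In Section~\ref{sec:guide}, a small departure from perfect group-velocity matching allowed one multi-peak waveguide to support all channels at once. The resulting device performs a programmable measurement on every photon of the alphabet, up to an arbitrarily small error.

The scope of this result should be kept in mind. It is a demultiplexer for a given finite alphabet. Modes outside that alphabet may also be converted, so Result~3 is not a statement about the selectivity over all modes defined in Ref.~\cite{Reddy2013}. Any finite set of further modes can be included at the cost of more channels. The pump of part (a) is explicit, whereas the trimming of part (b) is an existence result.

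Several practical challenges remain, and we have neither simulated nor tested the design. The walk-off required by Eq.~\eqref{eq:params} is long, and our bound on the channel spacing is conservative. First-order dispersion must hold across all pump bands, which restricts how large $\Omega$ can be in a real material. Loss, pump-induced noise and the finite resolution of pulse shapers have not been included. Tapering the entrance of the waveguide may reduce the last term of Eq.~\eqref{eq:theta1}, and finding the shortest sorter for a given error is an open problem. As thin-film waveguides now reach the time-ordered regime at modest pump powers~\cite{Babel2026}, a two-mode comparison between conventional and engineered pumps would be a natural first test.

\end{document}
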